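\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newcommand{\G}{\mathscr G}
\newcommand{\HH}{\mathscr H}
\newcommand{\torus}{\mathbb T^d_{\boldsymbol m}}

\title{\textsc{Counting Corners in Keller Packings of Boxes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Przes{\l}awski proved that every Keller family $\G$ of boxes satisfies
$c(\G)\le|\G|-1$, where $c(\G)$ is a weighted count of the partitions hidden in
$\G$, and that equality characterizes multipiles. We give a short,
self-contained proof of both statements. The boxes are encoded as disjoint
subcubes of a grid. One explicit injection into the set of their least points
gives the inequality and also shows that an extremal family is laminated. The
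same injection determines the largest number of parameters of a unit cube tiling
of a torus with arbitrary integer periods, which answers a question of
Przes{\l}awski.
\end{abstract}

\section{Introduction}

Fix integers $m_1,\ldots,m_d\ge2$, and let $\torus$ be the product of the circles
$\mathbb R/m_i\mathbb Z$. A \emph{cube tiling} of this torus is a partition into
translates $[0,1)^d+t$, $t\in T$. Its parameters are counted by
\[
p(T)=\sum_{i=1}^d|p_i(T)|,\qquad\text{where}\quad p_i(T)=\{t_i\bmod 1\colon t\in T\}.
\]
A conjecture of Dutour Sikiri\'c and Itoh \cite[Conjecture 5.4]{DI}, made for
periods equal to $2$, leads to the following question.
\begin{quote}
How large can $p(T)$ be, and which tilings attain the maximum?
\end{quote}
When all periods equal $n$, Przes{\l}awski \cite{P} showed that the maximum is
$(n^d-1)/(n-1)$ and described the extremal tilings (Theorem~\ref{tilings}). He
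deduced this from a general inequality for Keller packings
(Theorem~\ref{main}). Our aim is a simpler proof of the general theorem, including
its case of equality.

The proof in \cite{P} is an induction which collapses a pile of boxes onto one of
its layers and follows the hidden partitions through this operation. The case of
equality requires a second collapse and further bookkeeping. We use a direct
count instead. Each box is represented by a point of a grid, called its corner. A
hidden partition $\pi$ produces $|\pi|$ corners on a line. If the lowest corner on
each such line is dropped, no corner is produced twice and some corner is not
produced at all. This is the inequality. Moving the origin of the grid into a
suitable box then shows that an extremal family is a pile. In the last section
the same count settles the question above for unequal periods.

\section{Keller families}

The condition that defines our packings goes back to Keller \cite{Ke}. Its
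abstract form, and all the notions in the statement of Theorem~\ref{main}, are
taken from \cite{P}. So are the line argument in Lemma~\ref{lines} and the grid
encoding in Lemma~\ref{grid}, which is used there to count the boxes of a
partition; see also \cite{KP}. We prove both lemmas here.

When the boxes fill the whole space, the encoding turns the inequality into a
case of Tarsi's lemma \cite{AL} or, for larger alphabets, of Simpson's theorem
\cite{S}. Proofs of these by Hall's theorem and by induction can be found in
\cite{F} and \cite[Appendix A]{BBMST}. The extremal configurations are the subject
of separate theorems of Aharoni and Linial \cite{AL} and of Kullmann \cite{Ku};
Lemma~\ref{pile} is a counterpart of their tree structure. More recently,
Tarannikov \cite{T} obtained the bound and the extremal configurations for
partitions into subcubes of equal dimension. Zhao and Chen \cite{ZC} derived the
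bound $2^d-1$ for orthogonal product bases from Tarsi's lemma. None of these
results is used below. What we add is the count in Lemma~\ref{corners} and its use
in Lemma~\ref{pile}. It applies directly to packings and needs neither a matching
theorem nor a separate classification theorem.

\subsection{Partitions}

Two partitions of a set $Z$ are \emph{independent} if their only common coarsening
is the \emph{trivial} partition $\{Z\}$. Equivalently, no nonempty proper subset of
$Z$ is a union of parts of each of them. Hence, in a family of pairwise independent
partitions, every part belongs to just one partition.

\subsection{Boxes. Keller's condition}

Let $X=X_1\times\cdots\times X_d$, where $|X_i|\ge2$, and let $\Pi_i$ be a finite
family of pairwise independent finite partitions of $X_i$. We assume that
$\{X_i\}\in\Pi_i$, since adjoining this partition affects none of our statements.
Let $\Pi$ be the disjoint union of the families $\Pi_i$. A \emph{box} is a product
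$K=K_1\times\cdots\times K_d$ in which each \emph{side} $K_i$ is a part of a member of
$\Pi_i$. It is \emph{proper} if $K_i\ne X_i$ for all $i$. A nonempty family of boxes
is a \emph{Keller family} if it satisfies \emph{Keller's condition}:
\begin{quote}
any two distinct members $K,L$ have, for some $i$, sides $K_i\ne L_i$ lying in the
same partition from $\Pi_i$.
\end{quote}

An \emph{$i$-line} is obtained from $X$ by fixing all coordinates except the $i$th.
The intersection of a set $G\subseteq X$ with an $i$-line, viewed as a subset of
$X_i$, is an \emph{$i$-trace} of $G$. A trace is \emph{partial} if it is neither
empty nor all of $X_i$. A set without partial $i$-traces is an \emph{$i$-cylinder}.

\begin{lemma}\label{lines}
The boxes of a Keller family $\G$ that meet a given $i$-line have their $i$th sides
in a single partition from $\Pi_i$. If the trace of\/ $\bigcup\G$ on this line is
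partial, then the trace determines the partition and the sides.
\end{lemma}

\begin{proof}
Two such boxes have intersecting sides in every direction other than $i$, so
Keller's condition holds for them in direction $i$. The trace is the union of the
$i$th sides, so the second assertion follows from independence.
\end{proof}

Number the parts of each $\pi\in\Pi$ by $0,\ldots,|\pi|-1$ in any way, and form the
grid
\[
Y=\prod_{\pi\in\Pi}\{0,\ldots,|\pi|-1\}.
\]
A point $y\in Y$ \emph{selects} from each $\pi$ the part with number $y_\pi$. For a
box $K$, let $\hat K$ be the set of points that select all sides of $K$. Thus
$\hat K$ is a subcube of $Y$, obtained by fixing the coordinates $\pi$ that contain a
side of $K$. Keller's condition says exactly that the sets $\hat K$, $K\in\G$, are
pairwise disjoint. Write $U(\G)$ for their union.

\begin{lemma}\label{grid}
If Keller families $\G$ and $\HH$ have the same union, then $U(\G)=U(\HH)$.
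\end{lemma}

\begin{proof}
Fix $y\in Y$. For $0\le k\le d$, let $\G^k$ consist of those $K\in\G$ whose sides
$K_{k+1},\ldots,K_d$ are selected by $y$. Project these boxes onto
$X_1\times\cdots\times X_k$ (a single point if $k=0$), and let $G^k$ be the union of
the projections. The projections satisfy Keller's condition, because two selected
sides are never different parts of one partition.

A point $x$ lies in $G^{k-1}$ if and only if one of the projections meeting the
line $\{x\}\times X_k$ has its $k$th side selected. By Lemma~\ref{lines}, the trace of
$G^k$ on this line decides whether this happens. It does not if the trace is empty.
It does if the trace is $X_k$, as the sides then exhaust a partition. A partial
trace determines the sides. Hence $G^k$ determines $G^{k-1}$. Finally,
$G^d=\bigcup\G$, and $G^0\ne\emptyset$ if and only if $y\in U(\G)$.
\end{proof}

\section{Main results}

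Let $\G$ be a Keller family. For $\pi\in\Pi_i$ and $A\in\pi$, put
\[
\G_\pi=\{K\in\G\colon K_i\in\pi\},\qquad \G_A=\{K\in\G\colon K_i=A\}.
\]
A nontrivial $\pi\in\Pi_i$ is \emph{hidden} in $\G$ if $\bigcup\G_\pi$ is a nonempty
$i$-cylinder. By Lemma~\ref{lines}, this is equivalent to
\begin{equation}\label{hidden}
\G_\pi\ne\emptyset,\ \text{ and no partial $i$-trace of $\textstyle\bigcup\G$ is a union of parts of $\pi$.}
\end{equation}
Let $C_i(\G)$ be the set of hidden members of $\Pi_i$, and let
\[
c(\G)=\sum_{i=1}^d\ \sum_{\pi\in C_i(\G)}(|\pi|-1).
\]

If $\pi\in\Pi_i$ is hidden and $\G_\pi=\G$, then $\G$ is a \emph{pile laminated by
$\pi$}, and the families $\G_A$, $A\in\pi$, are its \emph{layers}. \emph{Multipiles}
are defined recursively. A family with one box is a multipile. A pile laminated by
$\pi\in\Pi_i$ is a multipile if its layers are multipiles and
\begin{equation}\label{disjoint}
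C_k(\G_A)\cap C_k(\G_B)=\emptyset\quad\text{for all $k\ne i$ and all distinct $A,B\in\pi$.}
\end{equation}

\begin{theorem}[{\cite[Theorem 3]{P}}]\label{main}
Every Keller family $\G$ satisfies
\[
c(\G)\le|\G|-1,
\]
with equality if and only if $\G$ is a multipile.
\end{theorem}

The proof rests on two lemmas. Order $Y$ coordinatewise, let $e_\pi$ denote the unit
vectors, and write $U_\pi=U(\G_\pi)$. The \emph{corner} of a box $K\in\G$ is the least
point of $\hat K$. As the sets $\hat K$ are disjoint, there are exactly $|\G|$
corners. A corner vanishes in the coordinates that $\hat K$ leaves free, so
\begin{equation}\label{positive}
\text{if the corner of $K$ has a positive coordinate $\rho$, then $K\in\G_\rho$.}
\end{equation}

\begin{lemma}\label{corners}
Let $\pi$ be hidden in $\G$, and let $u$ be a minimal point of $U_\pi$. Then all the
points $u+ae_\pi$, $0\le a<|\pi|$, are corners. Different triples $(\pi,u,a)$ with
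$a>0$ give different corners.
\end{lemma}

\begin{proof}
Let $\pi\in\Pi_i$. Choose $A\in\pi$ and replace the side $A$ by $X_i$ in every box of
$\G_A$. The result is a Keller family with no side in $\pi$, and its union is the
cylinder $\bigcup\G_\pi$. By Lemma~\ref{grid}, \emph{membership of a point $y$ in
$U_\pi$ does not depend on $y_\pi$}.

Consequently $u_\pi=0$, and $u+ae_\pi\in\hat K$ for some $K\in\G_\pi$. Since $\hat K$
fixes the coordinate $\pi$, its corner is $u'+ae_\pi$ with $0\le u'\le u$. Then
$u'\in U_\pi$, and so $u'=u$.

Suppose that triples $(\pi,u,a)$ and $(\rho,v,b)$, with $a,b>0$, give the same point
$u+ae_\pi=v+be_\rho$. If $\pi=\rho$, then $a=b$ and $u=v$. If $\pi\ne\rho$, the corner
$u$ has $u_\rho=b>0$, so $u\in U_\rho$ by \eqref{positive}. But then $U_\rho$ also
contains $u-be_\rho=v-ae_\pi$, contrary to the minimality of $v$.
\end{proof}

Call the corners $u+ae_\pi$ with $a>0$ \emph{raised}. Each of them lies above another
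corner, namely $u$, so a minimal corner is not raised. If $\mu_\pi\ge1$ is the number
of minimal points of $U_\pi$, then counting the raised corners gives
\begin{equation}\label{count}
c(\G)\le\sum_{\pi\text{ hidden}}\mu_\pi(|\pi|-1)\le|\G|-1 .
\end{equation}

\begin{lemma}\label{pile}
If $c(\G)=|\G|-1>0$, then $\G$ is a pile.
\end{lemma}

\begin{proof}
Equality holds throughout \eqref{count}, however the parts are numbered. Hence
$U_\pi$ has a least point for every hidden $\pi$, and all corners but one are raised.

Choose a hidden $\pi$ for which $\G_\pi$ is largest, and suppose that some box of $\G$
is not in $\G_\pi$. Number the parts so that this box has corner $0$. Then every
nonzero corner is raised. The least point $u$ of $U_\pi$ is a nonzero corner, so
$u=v+be_\rho$ with $\rho$ hidden, $v\in U_\rho$ and $b>0$. Every box of $\G_\pi$ has its
corner at or above $u$, and \eqref{positive} yields $\G_\pi\subseteq\G_\rho$. The
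inclusion is strict, because the point $v<u$ is in $U_\rho$ but not in $U_\pi$. This
contradicts the choice of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The inequality is \eqref{count}. For the case of equality we use induction on
$|\G|$. A family with one box is a multipile and has $c(\G)=0$. A larger family which
is a multipile or attains equality is a pile, by definition or by
Lemma~\ref{pile}.

So let $\G$ be any pile, laminated by $\pi\in\Pi_i$. Clearly $C_i(\G)=\{\pi\}$ and
$C_i(\G_A)=\emptyset$. Since $\bigcup\G$ is an $i$-cylinder, it has the same partial
$k$-traces as each $\bigcup\G_A$ when $k\ne i$. Thus \eqref{hidden} gives
$C_k(\G)=\bigcup_{A\in\pi}C_k(\G_A)$ for $k\ne i$, and therefore
\[
c(\G)\le|\pi|-1+\sum_{A\in\pi}c(\G_A)\le|\pi|-1+\sum_{A\in\pi}(|\G_A|-1)=|\G|-1 .
\]
The first inequality is an equality exactly when \eqref{disjoint} holds. By
induction, the second is an equality exactly when all layers are multipiles.
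Together these are the conditions that define a multipile.
\end{proof}

The two applications given in \cite[Theorems 6 and 7]{P} follow quickly.

\begin{theorem}\label{tilings}
If $m_1=\cdots=m_d=n$, then every cube tiling of\/ $\torus$ satisfies
$p(T)\le(n^d-1)/(n-1)$, with equality if and only if it is a multipile.
\end{theorem}

\begin{proof}
Let $\G$ be the tiling, for the moment with arbitrary periods. Take
$X_i=\mathbb R/m_i\mathbb Z$. Let $\Pi_i$ consist of $\{X_i\}$ and, for each
$s\in p_i(T)$, the partition into the arcs $[s+j,s+j+1)$, $0\le j<m_i$. These
partitions are independent, since an endpoint of a nonempty proper union of such
arcs determines $s$.

To verify Keller's condition, fix $y\in Y$ and define $\G^k$ as in the proof of
Lemma~\ref{grid}. Suppose that each point of $X_1\times\cdots\times X_k$ lies in the
projection of exactly one box of $\G^k$, as is true for $k=d$. On each $k$-line the
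$k$th sides then divide the circle into unit arcs. They form a member of $\Pi_k$, so
exactly one of them is selected. The supposition therefore holds for $k-1$ as well.
At $k=0$ it says that $y$ lies in exactly one $\hat K$. Thus the sets $\hat K$
partition $Y$, and $\G$ is a Keller family.

The set $X$ has no partial traces, so by \eqref{hidden} all nontrivial members of
$\Pi$ are hidden. Hence $c(\G)=\sum_i(m_i-1)|p_i(T)|$, while $|\G|=m_1\cdots m_d$ by
volume. Now put $m_i=n$ and apply Theorem~\ref{main}.
\end{proof}

\begin{theorem}\label{abstract}
Suppose that every nontrivial member of\/ $\Pi$ has $n$ parts, and that $\G$ is a
Keller family of proper boxes with union $X$. Then
$\sum_i|C_i(\G)|\le(n^d-1)/(n-1)$, with equality if and only if $\G$ is a multipile.
\end{theorem}

\begin{proof}
Lemma~\ref{grid} with $\HH=\{X\}$ shows that the sets $\hat K$ partition $Y$. Each has
$|Y|/n^d$ points, so $|\G|=n^d$. Apply Theorem~\ref{main}.
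\end{proof}

\section{Concluding remarks}

\noindent\textbf{1}. It is asked in \cite[Section 4]{P} whether, for arbitrary
periods, a tiling that maximizes $p(T)$ must be a multipile. The answer is yes.
Arrange the periods so that $m_1\ge\cdots\ge m_d$, and put $M_0=1$ and
$M_k=m_1\cdots m_k$.
\begin{quote}\itshape
The maximum of $p(T)$ over the cube tilings of\/ $\torus$ is
$M_0+M_1+\cdots+M_{d-1}$, and only multipiles attain it.
\end{quote}

\begin{proof}
We keep the setting of the proof of Theorem~\ref{tilings}. For $0\le k<d$, let $F$
be the set of points of $Y$ that vanish in all coordinates from
$\Pi_{k+1},\ldots,\Pi_d$. A set $\hat K$ meets $F$ if and only if its corner is in $F$,
and it then contains $|F|/M_k$ points of $F$. So exactly $M_k$ corners lie in $F$. The
raised corners $u+ae_\pi$ with $\pi\in\Pi_i$, $i>k$, lie outside $F$. By
Lemma~\ref{corners},
\[
\sum_{i>k}(m_i-1)|p_i(T)|\le M_d-M_k=\sum_{i>k}(m_i-1)M_{i-1}.
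\]
Multiply these inequalities by
\[
\lambda_0=\frac1{m_1-1}>0,\qquad
\lambda_k=\frac1{m_{k+1}-1}-\frac1{m_k-1}\ge0\quad(0<k<d),
\]
and add them. Since $\sum_{k<i}\lambda_k=1/(m_i-1)$, we obtain
$p(T)\le\sum_iM_{i-1}$. Equality forces equality for $k=0$, that is,
$c(\G)=|\G|-1$. The tiling is then a multipile by Theorem~\ref{main}.

To attain the bound, let $T$ consist of the points with coordinates
$t_i=a_i+\varepsilon_i(a_1,\ldots,a_{i-1})$, where the $a_i$ run over
$\{0,\ldots,m_i-1\}$ and each $\varepsilon_i$ is an injective map into $[0,1)$. A point
of the torus determines $a_1,a_2,\ldots,a_d$ in turn, so this is a tiling, and
$|p_i(T)|=M_{i-1}$. In particular, the bound in Theorem~\ref{tilings} is sharp.
\end{proof}

\noindent\textbf{2}. Inequality \eqref{count} is slightly stronger than the one in
Theorem~\ref{main}, since it counts each hidden partition with multiplicity
$\mu_\pi$. Its proof uses the disjointness of the subcubes, so it does not reprove
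Tarsi's lemma for overlapping covers.

\begin{thebibliography}{99}

\bibitem{AL} R. Aharoni and N. Linial, Minimal non-two-colorable hypergraphs and
minimal unsatisfiable formulas, \emph{J. Combin. Theory Ser. A} \textbf{43} (1986),
196--204.

\bibitem{BBMST} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe and M. Tiba,
The structure and number of Erd\H{o}s covering systems, \emph{J. Eur. Math. Soc.}
\textbf{26} (2024), 75--109.

\bibitem{DI} M. Dutour Sikiri\'c and Y. Itoh, Combinatorial cube packings in the
cube and the torus, \emph{European J. Combin.} \textbf{31} (2010), 517--534.

\bibitem{F} Y. Filmus, E. A. Hirsch, S. Kurz, F. Ihringer, A. Riazanov, A. Smal and
M. Vinyals, Irreducible subcube partitions, arXiv:2212.14685.

\bibitem{Ke} O.-H. Keller, \"Uber die l\"uckenlose Erf\"ullung des Raumes mit
W\"urfeln, \emph{J. Reine Angew. Math.} \textbf{163} (1930), 231--248.

\bibitem{KP} A. P. Kisielewicz and K. Przes{\l}awski, Polyboxes, cube tilings and
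rigidity, \emph{Discrete Comput. Geom.} \textbf{40} (2008), 1--30.

\bibitem{Ku} O. Kullmann, Constraint satisfaction problems in clausal form II:
Minimal unsatisfiability and conflict structure, \emph{Fund. Inform.} \textbf{109}
(2011), 83--119.

\bibitem{P} K. Przes{\l}awski, A general inequality for packings of boxes,
arXiv:1804.07499 (2018).

\bibitem{S} R. J. Simpson, Regular coverings of the integers by arithmetic
progressions, \emph{Acta Arith.} \textbf{45} (1985), 145--152.

\bibitem{T} Yu. Tarannikov, On the number of partitions of the hypercube
$\mathbf Z_q^n$ into large subcubes, arXiv:2411.04479 (2024).

\bibitem{ZC} Y. Zhao and L. Chen, Multiqubit orthogonal product bases,
arXiv:2608.18421 (2026).

\end{thebibliography}

\end{document}
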